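\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{The Price of Determinism in Truthful Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A truthful auction can use the bids of other buyers in place of coin flips, but it may lose revenue by doing so. We determine how much. With $n$ bidders and bids in $\{1,\ldots,h\}$, every randomized truthful auction for a digital good has a deterministic counterpart that loses $O\big(h\min\{n,\sqrt{n\ln(1+h/n)}\}\big)$ at every bid profile, and this order is optimal for all $n$ and $h$. In large markets the loss is $\Theta(h^{3/2})$, whatever the number of bidders. When bids are real numbers in $[1,h]$, determinism costs a factor of $\ln h+O(1)$ in revenue. Our upper bound extends to limited supply and to the sale of several goods.
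\end{abstract}

\section{Introduction}

Randomization is a basic tool in the design of auctions without a prior. The standard prior-free auctions sample bidders or draw prices at random, and their revenue guarantees hold in expectation over the seller's coins \citep{GHKSW}. A seller who holds a single sale, or who cannot convince the buyers that her coins are fair, may prefer a deterministic rule. This paper asks how much revenue she has to give up.

Consider a seller of a digital good who faces two buyers, each with a value of $1$ or $2$. She offers each buyer a price of $1$ or $2$ with equal probabilities, and so expects to earn $1/2$ from a low-value buyer and $3/2$ from a high-value buyer. She can do equally well without coins. After collecting the bids $b_1$ and $b_2$, she offers the price $b_2$ to the first buyer and the price $3-b_1$ to the second. Neither buyer affects his own price, so bidding truthfully is a dominant strategy. At each of the four bid profiles, the revenue equals the expected revenue of the lotteries.

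This example is easy because the lotteries are fixed in advance. In a general auction the lottery offered to each buyer depends on everyone else's bids. The seller must then choose a buyer's price without knowing which lotteries the other buyers face, since these depend on the one bid she may not look at. She nevertheless needs her errors to cancel at every profile.

\citet{AFGHIS} introduced this problem of \emph{derandomizing auctions}. For $n$ bidders with bids in $\{1,\ldots,h\}$, \citet{BNW} showed that every randomized truthful auction has a deterministic counterpart that loses only an additive $O(h\sqrt{n\ln(hn)})$ at each profile. \citet{BN} pointed out that no tight derandomization was known, called for a better understanding of the additive loss, and asked whether exact derandomization is possible in general. A loss of order $h$, which is one buyer's payment, is easily seen to be unavoidable. To our knowledge no larger lower bound was known, and the upper bound had not been improved.

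\paragraph{Main Results.}
We show that the optimal additive loss is, up to universal constant factors,
\[
h\cdot\min\Big\{n,\ \sqrt{n\ln(1+h/n)}\Big\}
\]
for all $n\ge1$ and $h\ge2$ (Theorem~\ref{thm:main}). The loss therefore stops growing once there are more bidders than possible bids, and is of order $h^{3/2}$ from then on. It is much larger than one buyer's payment, even for auctions that only toss fair coins between two fixed prices.

We also study sellers who accept a proportional loss. For small $\varepsilon$, keeping a $1-\varepsilon$ share of the revenue in markets of every size requires an additive loss of order exactly $h\min\{\sqrt h,\ \ln(2+\varepsilon^2h)/\varepsilon\}$ (Theorem~\ref{thm:tradeoff}).

These guarantees rely on the set of bids being finite. When bids are real numbers in $[1,h]$, the share of revenue that can always be kept is only $1/(\ln h+O(1))$ (Theorem~\ref{thm:real}). Asymptotically, the seller can guarantee no more than she would by ignoring the randomized auction altogether.

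\paragraph{Applications.}
Our upper bounds come from a rounding theorem that applies to any rule in which an agent's options depend only on the other agents' reports, and that controls several objectives at once. We use it to derandomize auctions with limited supply. The resulting auction never oversells, and it loses $O(h^{3/2})$ in both revenue and welfare. The theorem also covers the sale of several digital goods through menus.

\paragraph{More Related Literature.}
\citet{GHKSW} show that symmetric deterministic auctions cannot compete with the best fixed price. \citet{AFGHIS} get around this with asymmetric auctions based on hat-guessing puzzles. The example above is the two-player case of such a puzzle; see also \citet{Feige}. Their guarantee, a quarter of the randomized revenue minus $O(h)$, is commonly stated for arbitrary randomized auctions. The construction works with bids rounded to powers of two, and our Corollary~\ref{cor:integer} shows that some restriction of this kind is needed. \citet{BNW} obtain their additive bound from the Lov\'asz local lemma, and \citet{BN} give a tight analysis against the fixed-price benchmark when there are two possible bids. Like the general constructions in these papers, ours works on the set of all bid profiles and is not computationally efficient.

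In Bayesian mechanism design, \citet{CHLS} prove that deterministic and stochastic mechanisms are equivalent when types are independent and atomless. That equivalence concerns interim incentives and interim payoffs. We require dominant strategies and compare revenue profile by profile.

Our techniques come from discrepancy theory \citep{BF,Spencer}. We round one binary digit at a time, following \citet{LSV}, and our lower bound starts from a counting step similar to their volume argument. The sharp upper bound uses the recent proof of the Koml\'os conjecture by \citet{GFL} and its simplification by \citet{KL}. These works, which build on a Fisher-information method of Smirnov and Vershynin, obtain balanced signs from nearly translation-invariant distributions. We supply a distribution adapted to matrices with bounded rows as well as bounded columns. \citet[Corollary~11.1]{Kathuria} gives a related size-free bound for such matrices, which is weaker by a logarithmic factor when the two bounds are comparable.

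\section{Model}

A seller has an unlimited supply of a good, and there are $n$ bidders with unit demand. Except in Theorem~\ref{thm:real}, bids lie in $[h]=\{1,\ldots,h\}$, where $h\ge2$. A bidder who bids $v$ and is offered the price $p$ pays
\[
r(p,v)=p\cdot\one\{p\le v\}.
\]

\begin{definition}
A \emph{deterministic auction} $D$ offers each bidder $i$ a price $p_i(b_{-i})\in[0,\infty]$ that depends only on the other bids. Its revenue is $\Rev_D(b)=\sum_i r(p_i(b_{-i}),b_i)$. In a \emph{randomized auction} $A$ the prices $p_i(b_{-i})$ are random, and $\Rev_A(b)$ denotes the expected revenue.
\end{definition}

This is the usual normal form of a truthful auction in which losers pay nothing and participation is voluntary \citep{GHKSW}.\footnote{Selling to a bidder who is indifferent can only raise revenue, so our tie-breaking convention does not weaken the lower bounds. Auctions that are truthful only in expectation yield no new revenue functions in this setting \citep{MV}.} Replacing a price $p$ by $\min\{h,\max\{1,\lceil p\rceil\}\}$ never lowers revenue, and so we may assume that prices lie in $[h]$.

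We call a pair $s=(i,b_{-i})$ a \emph{line}, and identify it with the set of profiles obtained by varying $b_i$. An auction chooses one price, or one lottery over prices, on each line. Every line contains $h$ profiles and every profile lies on $n$ lines.

\begin{definition}
The \emph{additive loss} from determinism is
\[
L(n,h)=\sup_A\ \min_D\ \max_{b\in[h]^n}\ \big(\Rev_A(b)-\Rev_D(b)\big),
\]
where $A$ ranges over randomized auctions and $D$ over deterministic ones.
\end{definition}

To illustrate, take one bidder, let $a=\lfloor h/2\rfloor$, and offer $a$ or $2a$ with equal probabilities. A deterministic price above $a$ loses $a/2$ at the bid $a$, and any other price loses at least $a/2$ at the bid $2a$. Hence $L(1,h)\ge h/6$.

Adding bidders cannot reduce the loss. Given an auction for $n$ bidders, add one more, ignore his bid, and offer him the price $h$. When he bids $h$, no auction can earn more from him, so a derandomization of the larger auction restricts to one of the original auction. Thus
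\begin{equation}\label{eq:mono}
L(n+1,h)\ \ge\ L(n,h)\ \ge\ h/6 .
\end{equation}

\section{Additive Loss and Discrepancy}

For $m,t>0$, let
\[
\Phi(m,t)=\sqrt{m\ln(1+t/m)} .
\]
We always have $\Phi(m,t)\le\sqrt t$, and $\Phi(m,t)\ge\sqrt{t\ln2}$ when $t\le m$. Our main result determines the additive loss.

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that, for all $n\ge1$ and $h\ge2$,
\[
c\,h\min\{n,\Phi(n,h)\}\ \le\ L(n,h)\ \le\ C\,h\min\{n,\Phi(n,h)\}.
\]
\end{theorem}

There are three regimes:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
 & $h\le n$ & $n\le h\le 2^n$ & $h\ge2^n$\\ \hline
order of $L(n,h)$ & $h^{3/2}$ & $h\sqrt{n\ln(2h/n)}$ & $hn$
\end{tabular}
\end{center}
The bound of \citet{BNW} thus has the right order when $n^{1+\delta}\le h\le2^n$ for a fixed $\delta>0$, and is too large by an unbounded factor as $n/h$ grows. We have not tried to optimize constants.

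The upper bound holds in a more general setting. There are $n$ agents, each with at most $h$ possible types, and a finite set $O$ of options. Giving option $o$ to agent $i$ at the type profile $b$ produces a vector of payoffs $u_i(b,o)\in[0,1]^d$. A \emph{rule} $x$ assigns a distribution $x_s$ over $O$ to each line $s$, and its total payoff is
\[
U^x(b)=\sum_{i=1}^n\sum_{o\in O}x_{(i,b_{-i})}(o)\,u_i(b,o)\ \in[0,n]^d .
\]
A rule $x'$ is a \emph{rounding} of $x$ if each $x'_s$ is a point mass in the support of $x_s$.

\begin{theorem}\label{thm:round}
For every rule $x$ and every $m>0$ there is a rounding $x'$ such that, for all profiles $b$ and all coordinates $j$,
\begin{equation}\label{eq:sqrt}
\Big|\sqrt{m+U^{x'}_j(b)}-\sqrt{m+U^{x}_j(b)}\Big|\ \le\ 300\sqrt{\ln(1+dh/m)} .
\end{equation}
In particular, taking $m=n$ gives $|U^{x'}_j(b)-U^x_j(b)|\le850\,\Phi(n,dh)$.
\end{theorem}

The number of agents matters little because the choice on one line affects only $h$ profiles. The rounding errors therefore form a matrix with short columns, and the discrepancy of such a matrix does not depend on its size. Used in the same way, the classical theorem of \citet{BF} would already give $L(n,h)=O(h^2)$.

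The lower bound cannot be proved by exhibiting one hard distribution of bids. Against any fixed prior, the seller can choose the best price on each line separately, so some deterministic auction is optimal. We use many priors at once.

\begin{proposition}\label{prop:lower}
Let $k$ be a real number with $\sqrt n\le k\le n/4$. If $h\ge10^8\,n\,e^{4k^2/n}$, then $L(n,h)\ge hk/150$.
\end{proposition}

In the proof, bids come from a low cluster and a high cluster. On each line the randomized auction offers the low price, offers the high price, or tosses a fair coin. A deterministic auction has only two essentially different choices per line. Hence one pattern of deterministic choices must serve exponentially many randomized auctions. We then draw a random correlated prior that slightly favors one of the two prices on each line, independently across lines. An exponentially large family always contains an auction that exploits a constant share of these small advantages, while a fixed pattern of choices gains nothing from them on average. The full proofs are in the Appendix.

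\section{Multiplicative Loss and Real-Valued Bids}

A loss of $h^{3/2}$ is significant at profiles where revenue is small. The seller can reduce it by accepting a proportional loss as well. Let
\[
L_\varepsilon(h)=\sup_{n\ge1}\ \sup_A\ \min_D\ \max_{b\in[h]^n}\ \big((1-\varepsilon)\Rev_A(b)-\Rev_D(b)\big).
\]

\begin{theorem}\label{thm:tradeoff}
There is a universal $\varepsilon_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $h\ge2$, the loss $L_\varepsilon(h)$ is within universal constant factors of
\[
h\cdot\min\Big\{\sqrt h,\ \frac{\ln(2+\varepsilon^2h)}{\varepsilon}\Big\}.
\]
\end{theorem}

So far $h$ has been both the largest bid and the number of possible bids. To separate the two roles, we now let bids be arbitrary real numbers in $[1,h]$.

\begin{definition}
A share $\alpha\ge0$ is \emph{attainable} on $[1,h]$ if there is a constant $C$ with the following property. For every $n$ and every randomized auction $A$ on $[1,h]^n$, some deterministic auction $D$ satisfies $\Rev_D(b)\ge\alpha\Rev_A(b)-C$ at all $b$. We denote the supremum of the attainable shares by $\alpha(h)$.
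\end{definition}

One might expect that $\alpha(h)=1$, since rounding bids to a fine grid barely changes what the buyers can pay. However, the prices of a randomized auction may depend on the digits that rounding discards.

\begin{theorem}\label{thm:real}
For every $h>4$,
\[
\frac1{\ln h+1}\ \le\ \alpha(h)\ \le\ \frac1{\ln h-\ln4}.
\]
The upper bound continues to hold if the constant $C$ is replaced by any function that is $o(n)$.
\end{theorem}

The lower bound comes from derandomizing the standard lottery that earns a $1/(1+\ln h)$ share of every bid. For the upper bound, we let the low-order digits of the other bids determine each buyer's lottery. By a Ramsey argument, they can do so in such a way that no deterministic auction is able to coordinate its responses to different buyers' lotteries.

The construction uses finitely many rational bids, and so it has a consequence for integer bids.

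\begin{corollary}\label{cor:integer}
For all $\alpha,C>0$ there are $n$, $h$ and a randomized auction $A$ on $[h]^n$ such that no deterministic auction satisfies $\Rev_D(b)\ge\alpha\Rev_A(b)-Ch$ at all $b$.
\end{corollary}

A constant share of revenue minus $O(h)$ therefore cannot be guaranteed for arbitrary randomized auctions. This does not affect guarantees against the best fixed price, a benchmark that changes by at most a factor of two when bids are rounded to powers of two.

\section{Application to Limited Supply and Multiple Goods}

Suppose that the seller has only $K$ units. A deterministic auction must now respect the supply constraint at every profile, although no bidder's price may depend on his own bid. Theorem~\ref{thm:round} handles this by treating the number of units sold as one more objective. By welfare we mean the sum of the winners' bids.

\begin{proposition}\label{prop:supply}
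Let $A$ be a randomized auction on $[h]^n$ that sells at most $K$ units in expectation at every profile. There is a deterministic auction that, at every profile, sells at most $K$ units and falls short of both the expected revenue and the expected welfare of $A$ by at most $3000\,h\,\Phi(n,h)\le3000\,h^{3/2}$.
\end{proposition}

Theorem~\ref{thm:round} does not require one-dimensional types. Suppose that several digital goods are for sale, that each buyer has at most $h$ possible valuations, and that payments lie in $[0,H]$. Consider a mechanism that draws each buyer's menu from a finite collection, with probabilities that depend on the other reports, and lets him pick his favorite entry. Taking the menus as the options, we obtain a mechanism that selects the menus deterministically and whose revenue is within $850H\sqrt h$ of the original at every profile.

\newpage
\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

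\section{Omitted Proofs}

We begin with three lemmas that do not involve auctions. Theorem~\ref{thm:round} and Proposition~\ref{prop:lower} come next, and the remaining results follow.

\subsection{Preliminary Lemmas}

We use two known results on vector balancing. Here $\dTV$ denotes total variation distance.
\begin{itemize}
\item[(B1)] \citep[Theorem~1.1]{GFL} If the columns of a real matrix $Q$ have Euclidean norm at most $1$, then $\|Q\sigma\|_\infty<3\sqrt{2\pi}$ for some vector $\sigma$ of signs.
\item[(B2)] \citep[Lemma~1.4]{KL} Let $Z$ be a finitely supported random vector in $\R^N$, and let $v_1,\ldots,v_\ell\in\R^N$ satisfy $\dTV(Z,Z+6v_j)\le1/3$ for all $j$. Then there are signs $\sigma_j$ such that $\E[Z]+\sum_j\sigma_jv_j$ lies in the convex hull of the support of $Z$.
\end{itemize}

\begin{lemma}\label{lem:disc}
Let $Q$ be a real matrix with $N$ columns. Suppose that its rows have squared Euclidean norm at most $m$ and its columns have squared Euclidean norm at most $t$. Then $\|Q\sigma\|_\infty\le120\,\Phi(m,t)$ for some $\sigma\in\{-1,1\}^N$.
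\end{lemma}

\begin{proof}
If $t\le m$, then (B1) gives the bound $3\sqrt{2\pi t}\le10\,\Phi(m,t)$. Assume that $t>m$. Delete the zero rows and denote the others by $q_b$.

Let $\tau=\sqrt{2m\ln(3+t/m)}$ and $\vartheta(u)=\frac{\pi}{2\tau}\max\{|u|-\tau,0\}$. Define $w(u)=\cos^4\vartheta(u)$ for $|u|\le2\tau$, and $w(u)=0$ otherwise. The function $w$ is even and has a Lipschitz derivative. On $(-2\tau,2\tau)$, the function $V=-\ln w$ is continuously differentiable and, except at $|u|=\tau$,
\[
V''(u)=\frac{\pi^2}{\tau^2\cos^2\vartheta(u)}\,\one\{|u|>\tau\}.
\]
So $w$ is log-concave, $V''$ is nondecreasing in $|u|$, and $wV''\le(\pi/\tau)^2\,\one\{|u|>\tau\}$.

Let $X$ be a random vector in $\R^N$ with density
\[
\rho(x)\ \propto\ e^{-\|x\|^2/2}\prod_b w(\langle q_b,x\rangle).
\]
It is symmetric about the origin, and $\|QX\|_\infty\le2\tau$ almost surely.

Fix a row $q_b$. The density of $\langle q_b,X\rangle$ is proportional to $e^{-u^2/2m}\,w(u)\,\psi(u)$, where
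\[
\psi(u)=e^{-\frac{u^2}{2}\left(\|q_b\|^{-2}-m^{-1}\right)}\int_{q_b^\perp}e^{-\|y\|^2/2}\prod_{b'\ne b}w\big(\langle q_{b'},\,y+uq_b/\|q_b\|^2\rangle\big)\,dy .
\]
The integral is even in $u$, and it is log-concave because marginals of log-concave functions are log-concave \citep{Prekopa}. As $\|q_b\|^2\le m$, the function $\psi$ is nonincreasing in $|u|$. By Chebyshev's association inequality, removing the factor $\psi$ from the density can only increase the mean of $V''$. With $G\sim N(0,m)$, we have $\bP[|G|>\tau]\le e^{-\tau^2/2m}=1/(3+t/m)$, and therefore
\begin{equation}\label{eq:Vpp}
\E\big[V''(\langle q_b,X\rangle)\big]\le\frac{\E[w(G)V''(G)]}{\E[w(G)]}\le\frac{\pi^2}{\tau^2}\cdot\frac{\bP[|G|>\tau]}{\bP[|G|\le\tau]}\le\frac{\pi^2}{\tau^2}\cdot\frac mt .
\end{equation}

Write $\rho=e^{-F}$ on $\{\rho>0\}$. The derivative $\partial_j\rho$ is locally Lipschitz on $\R^N$, and both $\partial_j\rho$ and $\partial_j^2\rho$ have Gaussian decay. Hence $\int\partial_j^2\rho=0$. Almost everywhere, $\partial_j^2\rho$ equals $\rho\,\big((\partial_jF)^2-\partial_j^2F\big)$ on $\{\rho>0\}$ and vanishes elsewhere. Using \eqref{eq:Vpp} and the bound on the columns, we get
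\[
\E\big[(\partial_jF(X))^2\big]=1+\sum_bq_{bj}^2\,\E\big[V''(\langle q_b,X\rangle)\big]\le1+\frac{\pi^2m}{\tau^2}<9 .
\]
Thus $\int|\partial_j\rho|=\E|\partial_jF(X)|<3$. For the $j$th unit vector $e_j$, it follows that
\[
\dTV(30X,\,30X+6e_j)=\dTV(X,\,X+e_j/5)\le\tfrac1{10}\int|\partial_j\rho|<\tfrac3{10}.
\]

To apply (B2), fix an integer $\ell\ge1$ and round each coordinate of $30X$ to the nearest multiple of $1/\ell$. Rounding commutes with the shifts by $6e_j$, so it does not increase these distances. Conditioning on a large enough cube centered at the origin keeps them below $1/3$. The resulting vector is finitely supported and has mean zero. By (B2) with $v_j=e_j$, some $\sigma\in\{-1,1\}^N$ lies within $\ell_\infty$-distance $1/\ell$ of the closed convex set $\{x:\|Qx\|_\infty\le60\tau\}$. There are finitely many sign vectors, so letting $\ell\to\infty$ gives one inside this set. Finally, $3+t/m\le(1+t/m)^2$ because $t>m$, and so $60\tau\le120\,\Phi(m,t)$.
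\end{proof}

For a nonempty finite set $Y\subset\R^N$, let $W(Y)=\E\big[\max_{y\in Y}\langle g,y\rangle\big]$, where $g$ is uniform on $\{-1,1\}^N$. Translating $Y$ does not change $W(Y)$. The next lemma is an elementary estimate of the type studied by \citet{BS}.

\begin{lemma}\label{lem:width}
If $Y\subseteq\{0,\frac12,1\}^N$ and $|Y|\ge(3/2)^N$, then $W(Y)\ge N/46$.
\end{lemma}

\begin{proof}
We show by induction on $N$ that every nonempty $Y'\subseteq\{0,1,2\}^N$ satisfies
\[
|Y'|\le(5/4)^N\,64^{W(Y')}.
\]
This is trivial for $N=0$. For $N\ge1$, let $Y_j\subseteq\{0,1,2\}^{N-1}$ be the slice of $Y'$ whose last coordinate is $j$. Every nonempty slice has $W(Y_j)\le W(Y')$. Suppose that $Y_j$ and $Y_{j'}$ are nonempty and $j<j'$. Maximizing over $Y_{j'}$ when $g_N=1$ and over $Y_j$ when $g_N=-1$ gives
\[
W(Y')\ge\tfrac12\big(W(Y_j)+W(Y_{j'})\big)+\tfrac12 .
\]
So at most one slice has $W(Y_j)>W(Y')-\frac12$. By the induction hypothesis, $|Y'|\le(5/4)^{N-1}\,64^{W(Y')}\,(1+\frac18+\frac18)$, as required.

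Taking $Y'=2Y$ gives $2W(Y)\ge N\ln(6/5)/\ln64\ge N/23$.
\end{proof}

The last lemma rests on the theorem of \citet{NR} and \citet{AH}. It states that for any finite linearly ordered structures $\mathcal S$ and $\mathcal T$ in a finite relational language, and any finite set of colors, there is a finite linearly ordered structure $\mathcal R$ with the following property. However the induced copies of $\mathcal S$ in $\mathcal R$ are colored, there is an induced copy of $\mathcal T$ in which all copies of $\mathcal S$ have the same color. Applying the theorem repeatedly gives the same conclusion for finitely many structures $\mathcal S$ simultaneously.

\begin{lemma}\label{lem:ramsey}
Let $n\ge2$, and let $Y$ and $\Gamma$ be nonempty finite sets. There are finite sets $Z_1,\ldots,Z_n$ and maps $\ell_i\colon Z_{-i}\to Y$, where $Z_{-i}=\prod_{k\ne i}Z_k$, with the following property. For any maps $c_i\colon Z_{-i}\to\Gamma$, there are maps $F_i\colon Y\to\Gamma$ such that for every $y\in Y^n$ some $z\in\prod_kZ_k$ satisfies
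\[
\ell_i(z_{-i})=y_i\quad\text{and}\quad c_i(z_{-i})=F_i(y_i)\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
Take unary relations $P_1,\ldots,P_n$ and $(n-1)$-ary relations $E_{i,u}$ for $i\in[n]$ and $u\in Y$. Let $\mathcal T$ have ground set $[n]\times Y^n$, ordered so that the first coordinate is nondecreasing. The relation $P_k$ holds at the elements $(k,y)$. The relation $E_{i,u}$ holds exactly at the tuples $((k,y))_{k\ne i}$ with $y\in Y^n$ and $y_i=u$. For fixed $(i,u)$, these tuples all induce the same ordered structure, which we call $\mathcal S_{i,u}$.

Let $\mathcal R$ be given by the theorem for $\mathcal T$, the structures $\mathcal S_{i,u}$ and the colors $\Gamma$. Let $Z_k$ be the set of its elements that satisfy $P_k$. Set $\ell_i(z_{-i})=u$ if $E_{i,u}(z_{-i})$ holds for exactly one $u$, and define $\ell_i$ arbitrarily elsewhere. A copy of $\mathcal S_{i,u}$ in $\mathcal R$, listed in increasing order, is a tuple $z_{-i}\in Z_{-i}$ with $\ell_i(z_{-i})=u$. Give it the color $c_i(z_{-i})$. There is a copy of $\mathcal T$ in which, for each $(i,u)$, all copies of $\mathcal S_{i,u}$ have one color. Call this color $F_i(u)$. Given $y$, let $z_k$ be the image of $(k,y)$ in this copy of $\mathcal T$.
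\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

\begin{proof}
Write $\Lambda=\ln(1+dh/m)$. Suppose first that all probabilities in $x$ are multiples of $2^{-k}$ for some $k\ge1$. On each line, the number of options whose probability is an odd multiple of $2^{-k}$ is even. Split these options into pairs.

Form a matrix with a row for each $(b,j)$ and a column for each pair. The column of a pair $(o,o')$ on the line $s=(i,b_{-i})$ has the entry $u_{i,j}(b,o)-u_{i,j}(b,o')$ in row $(b,j)$ if $b\in s$, and zero otherwise. Each column has squared norm at most $dh$. We have $(u-u')^2\le u+u'$ for $u,u'\in[0,1]$, and each paired option has probability at least $2^{-k}$. So row $(b,j)$ has squared norm at most $2^kU^x_j(b)$.

Divide row $(b,j)$ by $\sqrt{2^k(m+U_j^x(b))/m}$, which is at least $1$. The rows now have squared norm at most $m$, and the columns still have squared norm at most $dh$. Take the signs given by Lemma~\ref{lem:disc}. For a pair $(o,o')$ with sign $\sigma$, add $\sigma2^{-k}$ to the probability of $o$ and subtract the same amount from that of $o'$. The result is a rule $\tilde x$ whose probabilities are multiples of $2^{-(k-1)}$ and whose supports are contained in those of $x$. It satisfies
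\[
\big|U_j^{\tilde x}(b)-U_j^x(b)\big|\le2^{-k}\cdot120\sqrt{m\Lambda}\cdot\sqrt{2^k(m+U^x_j(b))/m}=120\cdot2^{-k/2}\sqrt{\Lambda\,(m+U_j^x(b))}.
\]
Since $|\sqrt{a'}-\sqrt a|\le|a'-a|/\sqrt a$, this step changes $\sqrt{m+U_j(b)}$ by at most $120\cdot2^{-k/2}\sqrt\Lambda$. Repeating it for $k-1,\ldots,1$ produces a rounding of $x$. The total change is at most $120\sqrt\Lambda/(\sqrt2-1)\le300\sqrt\Lambda$.

An arbitrary rule $x$ is a limit of rules with dyadic probabilities and the same supports. Since $x$ has finitely many roundings, one of them works along a subsequence, and it satisfies \eqref{eq:sqrt} by continuity. For the last assertion, take $m=n$ and multiply \eqref{eq:sqrt} by the sum of the two square roots, which is at most $2\sqrt{2n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
Let $M=\lfloor h/9\rfloor\ge h/10$ and $a=4M$. Call the bids $a,\ldots,a+M-1$ \emph{low} and the bids $2a,\ldots,2a+M-1$ \emph{high}. Let $B\subseteq[h]$ be the set of these $2M$ bids, and let $\chi(v)$ equal $-1$ on low bids and $1$ on high bids. We consider only profiles and lines in $B^n$. There are $N=n(2M)^{n-1}$ such lines. Write $L=L(n,h)$.

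\medskip\noindent\emph{The auctions.}
For $y\in\{0,\frac12,1\}^N$, let $A_y$ be an auction that, on each line $s$, offers the price $2a$ with probability $y_s$ and the price $a$ otherwise. Choose a deterministic auction $D_y$ with prices in $[h]$ such that $\Rev_{A_y}-\Rev_{D_y}\le L$ everywhere. Set $d_s(y)=0$ if its price on $s$ is at most $a+M-1$, and $d_s(y)=1$ otherwise. The map $y\mapsto d(y)\in\{0,1\}^N$ has a fiber of size at least $(3/2)^N$. Applying Lemma~\ref{lem:width} to this fiber gives
\begin{equation}\label{eq:width}
\E\Big[\max_y\ \langle g,\,y-d(y)\rangle\Big]\ge\frac N{46},
\end{equation}
where $g=(g_s)$ is a vector of independent uniform signs, one for each line.

\medskip\noindent\emph{The random prior.}
For $b\in B^n$, let
\[
S(b)=\sum_{i=1}^ng_{(i,b_{-i})}\,\chi(b_i),\qquad\lambda(b)=\one\{k\le S(b)\le2k\}.
\]
Each $S(b)$ is a sum of $n$ independent uniform signs. The numbers $\beta=\E[\lambda(b)]$ and $\theta=\E[S(b)\mid\lambda(b)=1]/n$ therefore do not depend on $b$.

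For $j\equiv n\pmod2$ with $|j|<n$, the entropy bound on binomial coefficients \citep[Chapter~10, Lemma~7]{MS} gives $\bP[S(b)=j]\ge(2n)^{-1/2}e^{-nI(j/n)}$. Here $I(x)\le x^2$ is the relative entropy of a sign with mean $x$ with respect to a uniform sign. The hypotheses imply $n\ge16$ and $k\ge4$, so the interval $[k,2k]$ contains at least $\lfloor k/2\rfloor\ge k/3$ such $j$. Using $\sqrt n\le k\le n/4$, we obtain
\begin{equation}\label{eq:beta}
\beta\ge\tfrac15\,e^{-4k^2/n},\qquad\frac1{\sqrt n}\le\frac kn\le\theta\le\frac12 .
\end{equation}

Fix a line $s=(i,b_{-i})$ and write $\lambda_s(v)=\lambda(v,b_{-i})$. By the symmetry of the $n$ summands of $S(b)$, we have $\E[\lambda_s(v)\,g_s\chi(v)]=\beta\theta$. Hence
\[
\pi_s(v):=\E[\lambda_s(v)\mid g_s]=\beta\big(1+\theta g_s\chi(v)\big).
\]
Two distinct profiles on $s$ share no line other than $s$. So the variables $\lambda_s(v)$, $v\in B$, are independent given $g_s$, and their conditional variances sum to at most $2M\beta$. By Doob's $L^2$ maximal inequality,
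\begin{equation}\label{eq:noise}
\xi_s:=\max_{p}\Big|\sum_{v\in B,\ v\ge p}\big(\lambda_s(v)-\pi_s(v)\big)\Big|\qquad\text{satisfies}\qquad\E[\xi_s]\le2\sqrt{2M\beta}.
\end{equation}

\medskip\noindent\emph{Revenue on one line.}
Let $R_s(p)=\sum_{v\in B}\pi_s(v)\,r(p,v)$. Then
\[
R_s(a)=2M\beta a,\qquad R_s(2a)=2M\beta a\,(1+\theta g_s).
\]
Denote the values of $\pi_s$ on low and high bids by $\pi_L$ and $\pi_H$, so that $\pi_L+\pi_H=2\beta$ and $\pi_L\ge\beta/2$. For $0\le j<M$,
\begin{align*}
R_s(a+j)-R_s(a)&=j\big(\pi_L(M-j)+\pi_HM-a\pi_L\big)\le j\,(2\beta M-a\beta/2)=0,\\
R_s(2a+j)-R_s(2a)&=j\,\pi_H\,(M-j-2a)\le0 .
\end{align*}
A price below $a$ sells to the same bids as $a$. A price in $[a+M,2a]$ sells to the same bids as $2a$, and a price of at least $2a+M$ sells to none. In all cases, the price $p$ of $D_y$ on $s$ satisfies $R_s(p)\le2M\beta a\,(1+\theta g_sd_s(y))$. The mean of $R_s$ under the lottery of $A_y$ is $2M\beta a\,(1+\theta g_sy_s)$.

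All bids in $B$ are below $3a$. Replacing the weights $\pi_s$ by $\lambda_s$ thus changes the weighted revenue of $D_y$ on $s$ by at most $3a\xi_s$, and that of $A_y$ by at most $2a\xi_s$.

\medskip\noindent\emph{Summing over the lines.}
For every realization of $g$ and every $y$, we conclude that
\begin{align*}
L\sum_{b\in B^n}\lambda(b)&\ge\sum_{b\in B^n}\lambda(b)\big(\Rev_{A_y}(b)-\Rev_{D_y}(b)\big)\\
&\ge2M\beta a\theta\,\langle g,\,y-d(y)\rangle-5a\sum_s\xi_s .
\end{align*}
Maximize over $y$ and take expectations. Since $\E\sum_b\lambda(b)=\beta(2M)^n=2M\beta N/n$, inequalities \eqref{eq:width} and \eqref{eq:noise} give
\[
\frac{L}{a\theta n}\ \ge\ \frac1{46}-\frac{10}{\theta\sqrt{2M\beta}} .
\]
By \eqref{eq:beta} and the assumption on $h$, we have $2M\beta\theta^2\ge he^{-4k^2/n}/(25n)\ge4\cdot10^6$. The right-hand side is thus at least $\frac1{46}-\frac1{200}>\frac1{60}$, and $L\ge ak/60\ge hk/150$.
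\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Revenue never exceeds $nh$, so $L(n,h)\le nh$. Theorem~\ref{thm:round}, with $O=[h]$, $d=1$ and $u_i(b,p)=r(p,b_i)/h$, gives $L(n,h)\le850\,h\,\Phi(n,h)$.

For the lower bound, note that $\min\{n,\Phi(n,h)\}\le\min\{n,\sqrt h\}$. If $n<16$ or $h<16\cdot10^{16}$, this is bounded by a universal constant and \eqref{eq:mono} suffices. Assume that neither holds.

If $h\le10^{16}n$, let $n'=\lfloor h/10^{16}\rfloor$, so that $16\le n'\le n$. Proposition~\ref{prop:lower} applies to $n'$ bidders with $k=\sqrt{n'}$. By \eqref{eq:mono}, $L(n,h)\ge h\sqrt{n'}/150$. This is at least a universal constant times $h^{3/2}\ge h\,\Phi(n,h)$.

If $h>10^{16}n$, let $k=\min\big\{n/4,\ \sqrt{n\ln(h/n)/8}\big\}$. Then $k\ge\sqrt n$, and $10^8ne^{4k^2/n}\le10^8n\sqrt{h/n}\le h$. Proposition~\ref{prop:lower} gives $L(n,h)\ge hk/150$. Since $\ln(h/n)\ge\frac12\ln(1+h/n)$, we have $k\ge\frac14\min\{n,\Phi(n,h)\}$.
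\end{proof}

\subsection{Proof of Theorem~\ref{thm:tradeoff}}

\begin{proof}
Theorem~\ref{thm:main} gives $L_\varepsilon(h)\le Ch^{3/2}$. For the other upper bound, apply Theorem~\ref{thm:round} with the same options and payoffs as above and with $m=\varepsilon^{-2}$. Let $\kappa=300\sqrt{\ln(1+\varepsilon^2h)}$, and write $U=\Rev_A(b)/h$ and $U'=\Rev_D(b)/h$. From $\sqrt{m+U'}\ge\sqrt{m+U}-\kappa$ we get
\[
U'\ge U-2\kappa\sqrt{m+U}\ge U-\varepsilon(m+U)-\frac{\kappa^2}\varepsilon=(1-\varepsilon)U-\frac{1+\kappa^2}{\varepsilon},
\]
and $1+\kappa^2=O(\ln(2+\varepsilon^2h))$.

For the lower bound, let $c\le1$ be a valid lower constant in Theorem~\ref{thm:main}, and let $\Psi(n)=\min\{n,\Phi(n,h)\}$. Put $\varepsilon_0=c/4$ and $\eta=2\varepsilon/c\le1/2$. The ratio $\Psi(n)/n$ equals $1$ at $n=1$, is nonincreasing, and tends to zero. Let $n$ be the largest integer with $\Psi(n)\ge\eta n$, and set $m=2n$. Then $\Psi(m)=\Phi(m,h)<\eta m$ and $\Psi(n)\ge\Psi(m)/2$. Since revenue is at most $nh$,
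\[
L_\varepsilon(h)\ge L(n,h)-\varepsilon nh\ge\frac c2\,h\,\Psi(n)\ge\frac c4\,h\,\Phi(m,h).
\]
If $m\ge h$, then $\Phi(m,h)\ge\sqrt{h\ln2}$ and we are done. Otherwise, let $\Lambda=\ln(1+h/m)$ and $x=\eta^2m$. The inequality $\Phi(m,h)<\eta m$ gives $x>\Lambda\ge\ln2$. We have $\eta^2h\le xe^\Lambda$, and $\ln(2+x)\le2\sqrt{x\ln2}$ for all $x\ge\ln2$. Hence
\[
\ln(2+\varepsilon^2h)\le\ln(2+\eta^2h)\le\Lambda+\ln(2+x)\le3\sqrt{x\Lambda}=3\eta\,\Phi(m,h).
\]
Thus $\Phi(m,h)\ge c\ln(2+\varepsilon^2h)/(6\varepsilon)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real} and Corollary~\ref{cor:integer}}

For a finite set of \emph{levels} $T=\{1=t_0<t_1<\cdots<t_J\}\subset[1,h]$, put $t_{-1}=0$ and
\[
\mu(T)=\sum_{j=0}^J\frac{t_j-t_{j-1}}{t_j}.
\]
Then $\mu(T)\le1+\ln h$, and $\mu(T)$ approaches $1+\ln h$ as the levels become dense in $[1,h]$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:real}]
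Fix $\delta>0$, and let $T$ consist of the powers of $1+\delta$ in $[1,h]$. Offer each bidder the price $t_j$ with probability $(t_j-t_{j-1})/(t_j\mu(T))$. A bidder who bids $v\in T$ pays $v/\mu(T)$ in expectation. By Theorem~\ref{thm:round}, some deterministic auction on $T^n$ with prices in $T$ matches this revenue to within $850h\sqrt{|T|}$. Extend it to $[1,h]^n$ by rounding the other bids down to $T$ when computing each price. Its revenue is at least
\[
\frac{\sum_ib_i}{(1+\delta)(1+\ln h)}-850h\sqrt{|T|}.
\]
Every auction $A$ has $\Rev_A(b)\le\sum_ib_i$. So the share $1/((1+\delta)(1+\ln h))$ is attainable for every $\delta>0$.
\end{proof}

For the upper bound, fix $\alpha>1/(\ln h-\ln4)$. Choose a set of rational levels $T\subset[1,h)$ such that
\[
\gamma:=\alpha\big(\mu(T)-1-\ln4\big)-1>0 .
\]
Let $v$ be a random level with the equal-revenue distribution, $\bP[v\ge t_j]=1/t_j$. Then $\E[v]=\mu(T)$. For every $u>0$ we have $\bP[v\ge u]\le1/u$, and so
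\begin{equation}\label{eq:window}
\E\big[v\cdot\one\{u\le v<4u\}\big]\le u\,\bP[v\ge u]+\int_u^{4u}\bP[v\ge x]\,dx\le1+\ln4 .
\end{equation}
Let $Y$ be the family of subsets of $T$ with one or two elements. We identify $y\in Y$ with the uniform lottery over the prices in $y$, and write $\bar r(y,v)$ for its expected revenue from the bid $v$. Note that $\bar r(\{v\},v)=v$, and that $\bar r(y,v)\ge v/2$ whenever $v\in y$.

\begin{claim}\label{clm:one}
Every map $f\colon Y\to T$ satisfies
$\ \E\big[\max_{y\in Y}\big(\alpha\,\bar r(y,v)-r(f(y),v)\big)\big]\ge\gamma/2$.
\end{claim}

\begin{proof}
Let $p_-=f(y_-)$ and $p_+=f(y_+)$ be the smallest and the largest values of $f$. We choose a lottery $y$ for each $v$.

Suppose that $p_+\le4p_-$. Choose $y_+$ if $p_-\le v<p_+$, and $\{v\}$ otherwise. Then $r(f(y),v)\le p_+\one\{v\ge p_+\}$, which has mean at most $1$. By \eqref{eq:window}, the mean of $\bar r(y,v)$ is at least $\mu(T)-1-\ln4$. The expectation in the claim is thus at least $\gamma$.

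Suppose now that $p_+>4p_-$. Let $u$ be the smallest level such that $f(y)\le u$ for all $y$ containing $u$. It exists because $t_J$ has this property.
\begin{itemize}
\item If $v<u$, choose $y$ containing $v$ with $f(y)>v$. Then $r(f(y),v)=0$.
\item If $u\le v<4u$, choose $y_+$ when $v<p_+$ and $y_-$ otherwise. Then $r(f(y),v)\le p_-\one\{v\ge p_+\}$.
\item If $v\ge4u$, choose $y=\{u,v\}$. Then $r(f(y),v)\le u$.
\end{itemize}
The mean of $r(f(y),v)$ is at most $p_-/p_++u/(4u)\le1/2$. In the first and third cases $\bar r(y,v)\ge v/2$. By \eqref{eq:window}, the mean of $\bar r(y,v)$ is at least $\frac12(\mu(T)-1-\ln4)$, and so the expectation in the claim is at least $\gamma/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:real}]
Let $n\ge2$. Take $\delta>0$ smaller than $\gamma/4$, than $h-t_J$, and than every gap between levels. Apply Lemma~\ref{lem:ramsey} to $Y$ and to the set $\Gamma$ of all maps from $T^{n-1}$ to $T$. Identify each $Z_i$ with a set of rational numbers in $[0,\delta]$.

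Consider bids of the form $b_i=v_i+z_i$ with $v_i\in T$ and $z_i\in Z_i$. Such a bid determines $v_i$ and $z_i$. Let $A$ offer bidder $i$ the lottery $\ell_i(z_{-i})$ when all the other bids have this form, and the price $1$ otherwise. At $b=v+z$, its expected revenue from bidder $i$ is $\bar r(\ell_i(z_{-i}),v_i)$.

Let $D$ be any deterministic auction, with prices $p_i$. For a price $p$, let $\hat p$ be the smallest level $t$ with $t+\delta\ge p$, or $t_J$ if there is none. Then $r(p,v_i+z_i)\le r(\hat p,v_i)+\delta$. Define $c_i(z_{-i})\in\Gamma$ as the map $v_{-i}\mapsto\hat p_i(v_{-i}+z_{-i})$. Let $F_i$ be the maps given by Lemma~\ref{lem:ramsey}, and write $f_{i,v_{-i}}(y)=F_i(y)(v_{-i})$.

Draw $v_1,\ldots,v_n$ independently from the equal-revenue distribution, and apply Claim~\ref{clm:one} to $f_{i,v_{-i}}$ conditionally on $v_{-i}$. Summing over $i$, we find $v\in T^n$ and $y\in Y^n$ with
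\[
\sum_{i=1}^n\Big(\alpha\,\bar r(y_i,v_i)-r\big(f_{i,v_{-i}}(y_i),v_i\big)\Big)\ge\frac{\gamma n}2 .
\]
Let $z$ be the point that Lemma~\ref{lem:ramsey} provides for this $y$. At $b=v+z$, bidder $i$ faces the lottery $y_i$ in $A$, and his price in $D$ satisfies $\hat p_i=f_{i,v_{-i}}(y_i)$. Hence
\begin{equation}\label{eq:linear}
\alpha\Rev_A(b)-\Rev_D(b)\ge\frac{\gamma n}2-\delta n\ge\frac{\gamma n}4 .
\end{equation}
As $\gamma$ does not depend on $n$, the share $\alpha$ is not attainable, even with an additive term that is $o(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
Choose an integer $H>4$ with $\alpha>1/(\ln H-\ln4)$. Carry out the construction above on $[1,H]$ with $n\ge2$ and $n>4CH/\gamma$. It involves finitely many rational bids and prices. Multiply them by a common denominator $q$, and set $h=qH$. By \eqref{eq:linear}, every deterministic auction falls short of $\alpha\Rev_A$ by at least $q\gamma n/4>Ch$ at some profile in $[h]^n$.
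\end{proof}

\subsection{Proof of Proposition~\ref{prop:supply}}

\begin{proof}
Replace each price by the smallest bid in $[h]$ that accepts it, or by $\infty$ if there is none. This preserves the allocation and does not lower revenue. Let $\Delta=850\,\Phi(n,3h)\le1500\,\Phi(n,h)$. The expected revenue and welfare of $A$ are at most $Kh$. If $K\le\Delta$, the auction that sells nothing therefore suffices.

Otherwise, replace each offer by $\infty$ with probability $\Delta/K$. The expected number of units sold becomes at most $K-\Delta$, while expected revenue and welfare each fall by at most $h\Delta$. Apply Theorem~\ref{thm:round} with $O=[h]\cup\{\infty\}$, $d=3$ and
\[
u_i(b,p)=\big(\one\{p\le b_i\},\ \ r(p,b_i)/h,\ \ \one\{p\le b_i\}\,b_i/h\big).
\]
The rounding changes each of the three totals by at most $\Delta$. It thus sells at most $K$ units, and it loses at most $2h\Delta$ relative to $A$ in both revenue and welfare.
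\end{proof}

\end{document}
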